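\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Oq}{\mathcal O_q}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathbf I}
\newcommand{\uu}{\mathfrak u}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Lt}{\widetilde L}
\newcommand{\co}{\operatorname{co}}
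\newcommand{\id}{\operatorname{id}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Quantum subgroups of the supergroup $GL_q(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a root of unity of odd order $\ell\geq 3$. We classify the Hopf superalgebra quotients of the quantized coordinate superalgebra of $GL(m|n)$, for every ordering of the even and odd basis vectors. They correspond bijectively to pairs formed by a block shape and a closed subgroup of an explicit algebraic group. Besides the shapes given by sets of simple roots, there are one-parameter families containing blocks of queer type. We also describe all inclusions between these quantum subgroups, and obtain finite-dimensional Hopf algebras which are not pointed and whose duals are not pointed.
\end{abstract}

\maketitle
\tableofcontents

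\section{Introduction}

Quantizations of the general linear supergroup were introduced by Manin \cite{Ma}. Their Berezinians were studied by Lyubashenko and Sudbery \cite{LS} and by Phung Ho Hai \cite{Ph}, and their representations by Zhang \cite{Zh}. At roots of unity, Du, Gu and Wang \cite{DGW} constructed a quantum Frobenius map for quantum supermatrices. The quantization depends on the order in which the even and odd basis vectors are listed, that is, on the choice of a Borel subalgebra.

A quantum subgroup of a quantum (super)group is a Hopf (super)algebra quotient of its coordinate algebra. The classification of quantum subgroups goes back to the work of Podle\'s \cite{Po} on quantum $SU(2)$ and $SO(3)$. At roots of unity of odd order, M\"uller \cite{Mu} found the finite quantum subgroups in type $A$, and Andruskiewitsch and Garc\'ia \cite{AG} treated all quantum subgroups of simply connected simple groups. Their results were extended to the two-parameter deformations of $GL_n$ by Garc\'ia \cite{G}, and to twisted quantum groups by Garc\'ia and Guti\'errez \cite{GG}. Roots of unity of even order were treated for $SL_2$ by Garc\'ia and Vallejos \cite{GV}. To our knowledge, the problem has remained open for the supergroups $GL_q(m|n)$ with $mn\neq0$.

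In this paper we solve it for all $m,n$ and all orderings, when $q$ is a root of unity of odd order $\ell\geq3$. Two features distinguish the super case. First, for a general ordering the even roots are not generated by even simple roots, and $GL_q(m)\times GL_q(n)$ is not a quantum subgroup. Second, the two Chevalley generators at an odd simple root can be replaced by a single linear combination of them. This produces quantum subgroups which are not described by sets of simple roots.

Let $N=m+n$ and fix a sequence $p=(p_1,\dots,p_N)$ in $\ZZ/2$ with $m$ zeros. We write $\Oq$ for the coordinate superalgebra of the corresponding quantum supergroup, see Subsection \ref{ss:frob}. Let $G\simeq GL_m\times GL_n$ be the group of invertible $N\times N$ matrices $g$ with $g_{ij}=0$ for $p_i\neq p_j$. Let $\Ber g$ be the determinant of the first factor divided by that of the second. We call $1,\dots,N-1$ the \emph{nodes}. A node $k$ is \emph{odd} if $p_k\neq p_{k+1}$, and \emph{even} otherwise.

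\begin{definition}\label{def:shape}
A \emph{shape} is a collection $\I=(I_+,I_-,I_0,\lambda)$ where
\begin{itemize}
\item $I_+$ and $I_-$ are sets of nodes;
\item $I_0$ is a set of odd nodes, disjoint from $I_+\cup I_-$, none of which is adjacent to a node of $I:=I_+\cup I_-\cup I_0$;
\item $\lambda=(\lambda_k)_{k\in I_0}$ is a family of non-zero scalars.
\end{itemize}
\end{definition}

Joining $k$ to $k+1$ for each $k\in I$ divides $\{1,\dots,N\}$ into intervals, the \emph{blocks}. The blocks $\{k,k+1\}$ with $k\in I_0$ are \emph{queer}, and the others are \emph{ordinary}. A position $(i,j)$ is \emph{forbidden} if there is a node $k\notin I_+\cup I_0$ with $i\leq k<j$, or a node $k\notin I_-\cup I_0$ with $j\leq k<i$. Otherwise it is \emph{allowed}. Let $L_\I\subseteq G$ be the group of matrices vanishing at the forbidden positions. Write $g_B$ for the square submatrix of $g$ on a block $B$, and put
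$$\Lt_\I=\Big\{(g,(c_B))\in L_\I\times\prod_B\kk^\times\ \Big|\ c_B^\ell=\Ber g_B\text{ for all }B,\ \ c_B^2=1\text{ for queer }B\Big\}.$$

\begin{definition}
A \emph{subgroup datum} of $\Oq$ is a pair $\D=(\I,\Ga)$, where $\I$ is a shape and $\Ga$ is a closed subgroup of $\Lt_\I$.
\end{definition}

Let $r$ be the number of blocks of $\I$. Let $e$ and $o$ be the numbers of allowed positions with $p_i=p_j$ and with $p_i\neq p_j$, respectively. Our main result is the following.

\begin{mtheorem}\label{thm:main}
Let $q$ be a root of unity of odd order $\ell\geq3$ in an algebraically closed field $\kk$ of characteristic zero.
\begin{enumerate}
\item[$(a)$] Each subgroup datum $\D=(\I,\Ga)$ defines a quotient $A_\D$ of $\Oq$ and a central exact sequence
$$1\to\Oc(\Ga)\to A_\D\to\hh_\I^*\to1,$$
where $\hh_\I$ is a pointed Hopf superalgebra of dimension $\ell^{e-r}2^{o-|I_0|}$.
\item[$(b)$] The map $\D\mapsto A_\D$ is a bijection from the set of subgroup data onto the set of Hopf superalgebra quotients of $\Oq$.
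\end{enumerate}
\end{mtheorem}

No equivalence relation on the data is needed: the covering group $\Lt_\I$ takes the place of the finite abelian group and the homomorphism which occur in the data of \cite{AG,G}. One consequence is that, for $N\geq3$, a quantum subgroup acts irreducibly on the vector representation only if it contains the whole restricted quantum supergroup of $\mathfrak{sl}(m|n)$. Thus the orthosymplectic subgroups of $GL(m|n)$, and the queer ones of rank at least two, have no quantum counterpart in this range.

The method of comparing a quotient with the Frobenius exact sequence and rebuilding it as a pushout comes from \cite{Mu,AG}. The block quotients obtained by killing matrix entries appear in \cite{Mu,G}. The main difficulty is to show that a relation which holds in the finite part of a quotient holds in the quotient itself. For the vanishing of matrix entries we deduce this from the rigidity of the subspaces compatible with the $R$-matrix, see Lemma \ref{lem:rigid}. The queer relations lift only up to a sign, which accounts for the condition $c_B^2=1$.

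Section \ref{sec:prelim} contains the facts on central extensions that we need. In Section \ref{sec:super} we study $\Oq$, its Frobenius map, the Hopf subalgebras of its restricted dual and its Berezinian. In Section \ref{sec:sub} we prove Theorem \ref{thm:main}, describe the inclusions between quantum subgroups and derive some properties.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The field $\kk$ is algebraically closed of characteristic zero. Tensor products of superalgebras follow the Koszul sign rule, and $|a|$ is the parity of $a$. Ideals, subalgebras and comodules are understood to be graded. Two quotients are identified when they have the same kernel. We write $A^+=\ker\eps$ and $\mathcal S$ for the antipode. The ordinary Hopf algebra $\widehat A=A\#\kk[\ZZ/2]$ is the bosonization of a Hopf superalgebra $A$. For Hopf algebras we refer to \cite{Mo}.

We use the following result of Angiono.

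\begin{theorem}[{\cite[Thm. 2]{An}}]\label{thm:angiono}
A finite-dimensional pointed Hopf algebra over $\kk$ whose group-like elements commute is generated by its group-like and skew-primitive elements.
\end{theorem}

The same then holds for a finite-dimensional Hopf superalgebra $\kf$ whose coradical is the group algebra of an abelian group. Indeed, the coradical filtrations are related by $(\widehat{\kf})_i=\kf_i\#\kk[\ZZ/2]$. So Theorem \ref{thm:angiono} applied to $\widehat\kf$ shows that $\kf_1$ generates $\kf$.

\subsection{Central extensions of Hopf superalgebras}
In this subsection $A$ is a Hopf superalgebra which is a finite module over an even central Hopf subalgebra $Z=\Oc(P)$, with $P$ an affine algebraic group. Put $H=A/Z^+A$. We summarize this by saying that $1\to Z\to A\xrightarrow{\pi}H\to1$ is a \emph{central exact sequence}. The coactions of $H$ on $A$ are
$$\rho=(\id\ot\pi)\Delta,\qquad\rho'=(\pi\ot\id)\Delta.$$
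For $g\in P$, with maximal ideal $\mm_g\subset Z$, put $A_g=A/\mm_gA$. Both coactions descend to $A_g$. A \emph{Hopf module} is a right $A$-module with a compatible right $H$-coaction.

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item[$(a)$] $A$ is projective and faithfully flat over $Z$, and $Z$ is the algebra of coinvariants of both $\rho$ and $\rho'$.
\item[$(b)$] The functors $X\mapsto X^{\co H}$ and $Y\mapsto Y\ot_ZA$ are inverse equivalences between Hopf modules and $Z$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
For ordinary Hopf algebras this is known. Since $A$ is noetherian, it is faithfully flat over $Z$ by \cite[Thm. 3.3]{S2}, hence projective. The coinvariants are given by \cite[Prop. 3.4.3]{Mo}. The extension $Z\subseteq A$ is then $H$-Galois, and $(b)$ is \cite[Thm. I]{S1}. In the super case, apply these results to $Z\subseteq\widehat A$. A Hopf module $X$ gives the Hopf module $X\ot\kk[\ZZ/2]$ over $(\widehat A,\widehat H)$, whose coinvariants are $X^{\co H}\ot1$.
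\end{proof}

The next statement combines the pushout construction of \cite[Prop. 2.10]{AG} with its converse, cf. \cite[Cor. 1.15]{AG}.

\begin{cor}\label{cor:pushout}
Let $\Ga\subseteq P$ be a closed subgroup with ideal $\mathfrak a$. Then $A/\mathfrak aA$ fits into a central exact sequence $1\to\Oc(\Ga)\to A/\mathfrak aA\to H\to1$. This defines a bijection between the closed subgroups of $P$ and the quotients of $A$ through which $\pi$ factors.
\end{cor}

\begin{proof}
Faithful flatness gives $\mathfrak aA\cap Z=\mathfrak a$. This yields the sequence and the injectivity. A Hopf ideal $\mathcal I\subseteq\ker\pi$ satisfies $\rho(\mathcal I)\subseteq\mathcal I\ot H$, so it is a Hopf module. Hence $\mathcal I=(\mathcal I\cap Z)A$. Finally, $\mathcal I\cap Z$ is a Hopf ideal of $Z$, so in characteristic zero it is the ideal of a closed subgroup.
\end{proof}

Let $V$ be a finite-dimensional right $A$-comodule and $R$ an even $A$-colinear endomorphism of $V\ot V$. A graded subspace $U\subseteq V$ is \emph{left stable} if $R(U\ot V)\subseteq V\ot U$, and \emph{right stable} if $R(V\ot U)\subseteq U\ot V$.

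\begin{lemma}\label{lem:rigid}
Let $U$ be an $H$-subcomodule of $V$. Assume that $U$ is the only left stable subspace of its dimension, or the only right stable one. Then $U$ is an $A$-subcomodule.
\end{lemma}

\begin{proof}
Fix $g\in P$ and consider the automorphism $X(v\ot a)=v_{(0)}\ot v_{(1)}a$ of the right $A_g$-module $V\ot A_g$. View $V\ot A_g$ as a Hopf module with coaction $\id\ot\rho$. Its coinvariants are $V\ot1$. Since $U$ is an $H$-subcomodule, $X(U\ot A_g)$ is a Hopf submodule. By Lemma \ref{lem:descent},
$$X(U\ot A_g)=U'\ot A_g$$
for a graded subspace $U'\subseteq V$ with $\dim U'=\dim U$.

Let $X_1$ and $X_2$ be the automorphisms of $V\ot V\ot A_g$ obtained by letting $X$ act through the first and the second copy of $V$. Then $X_1X_2$ is the automorphism attached to the comodule $V\ot V$, so it commutes with $R\ot\id$. For every graded subspace $Y\subseteq V$, the map $X_2$ preserves $Y\ot V\ot A_g$ and $X_1$ preserves $V\ot Y\ot A_g$. Therefore
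$$X_1X_2(U\ot V\ot A_g)=U'\ot V\ot A_g,\qquad X_1X_2(V\ot U\ot A_g)=V\ot U'\ot A_g.$$
It follows that $U'$ is left, respectively right, stable whenever $U$ is. Hence $U'=U$.

Thus the matrix coefficients of the map $U\to(V/U)\ot A$ vanish in every $A_g$. They are zero because $A$ is projective over the reduced algebra $Z$.
\end{proof}

\section{The quantum supergroup $GL_q(m|n)$}\label{sec:super}

From now on $q$ is a primitive $\ell$-th root of unity with $\ell\geq3$ odd. We put $q_i=q^{(-1)^{p_i}}$ and $\nu=q-q^{-1}$.

\subsection{Quantum supermatrices}
Let $V$ be the superspace with basis $v_1,\dots,v_N$, where $|v_i|=p_i$. Consider the Hecke operator
$$R(v_i\ot v_j)=(-1)^{p_ip_j}q_i^{\delta_{ij}}\,v_j\ot v_i+\begin{cases}\nu\,v_i\ot v_j&\text{if }i<j,\\0&\text{otherwise.}\end{cases}$$
Let $M$ be the universal superbialgebra coacting on $V$, by $v_j\mapsto\sum_iv_i\ot x_{ij}$, in such a way that $R$ is colinear. Thus $|x_{ij}|=p_i+p_j$ and $\Delta x_{ij}=\sum_sx_{is}\ot x_{sj}$. Write $[a,b]_t=ab-(-1)^{|a||b|}t\,ba$ and $[a,b]=[a,b]_1$. The defining relations of $M$ are $x_{ij}^2=0$ for $x_{ij}$ odd and, for $i<k$ and $j<l$,
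\begin{gather}
[x_{ij},x_{il}]_{q_i}=0,\qquad[x_{ij},x_{kj}]_{q_j}=0,\qquad[x_{il},x_{kj}]=0,\label{eq:qc}\\
[x_{ij},x_{kl}]=(-1)^{p_ip_j+p_ip_k+p_jp_k}\,\nu\,x_{kj}x_{il}.\label{eq:cross}
\end{gather}

Give $x_{ij}$ the weight $(i-j)^2$. The weight of the right-hand side of \eqref{eq:cross} exceeds that of the left-hand side by $2(k-i)(l-j)$. So, for a fixed order of the generators, a word of weight $w$ can be straightened into a combination of ordered monomials of weight at least $w$, with exponents at most $1$ on the odd generators.

These monomials form a basis of $M$, see \cite{Ma}. To see this directly, note that the degree $d$ part of $M$ is dual to the commutant of the Hecke algebra on $V^{\ot d}$. The dimension of this commutant is at least its value for generic $q$. By rigidity of the representations of the symmetric group, the generic value equals the value at $q=1$, which is the number of ordered monomials of degree $d$.

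\begin{lemma}\label{lem:flags}
The left stable subspaces of $V$ are the $V_{>k}=\langle v_{k+1},\dots,v_N\rangle$, and the right stable ones are the $V_{\leq k}=\langle v_1,\dots,v_k\rangle$, for $0\leq k\leq N$.
\end{lemma}

\begin{proof}
These subspaces are stable by the formula for $R$. Let $u=\sum u_sv_s$ and $i<j$. The component of $R(u\ot v_j)$ in $v_i\ot V$ is $\nu u_i\,v_i\ot v_j$. So if $U$ is left stable and $i$ is the least index occurring in an element of $U$, then $v_j\in U$ for all $j>i$. Hence $U=V_{>i-1}$. For right stable subspaces, use that the component of $R(v_i\ot u)$ in $V\ot v_j$ is $\nu u_j\,v_i\ot v_j$.
\end{proof}

\subsection{The quantum Frobenius map}\label{ss:frob}
Put $z_{ij}=x_{ij}^\ell$. This is zero if $x_{ij}$ is odd. For the standard ordering, the next lemma is in \cite[\S9]{DGW}.

\begin{lemma}
The $z_{ij}$ are central, and $\Delta z_{ij}=\sum_sz_{is}\ot z_{sj}$.
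\end{lemma}

\begin{proof}
Let $x=x_{ij}$ be even, so that $q_i=q_j$. By \eqref{eq:qc}, $x^\ell$ commutes with every generator not related to $x$ by \eqref{eq:cross}. If a generator $y$ is related to $x$ by \eqref{eq:cross}, then $w=xy-yx$ satisfies $xw=q^{\pm2}wx$. Hence $x^\ell y-yx^\ell=\sum_{a=0}^{\ell-1}q^{\pm2a}wx^{\ell-1}=0$.

The even elements $y_s=x_{is}\ot x_{sj}$ satisfy $y_sy_t=q_i^2y_ty_s$ for $s<t$. Since $q^2$ has order $\ell$, the quantum binomial formula gives $(\sum y_s)^\ell=\sum y_s^\ell=\sum z_{is}\ot z_{sj}$. If $x_{ij}$ is odd, both sides of the asserted formula vanish.
\end{proof}

The determinant of $z=(z_{ij})$ is a central group-like element, and we define
$$\Oq=M[(\det z)^{-1}].$$
By the basis theorem, the $z_{ij}$ and $(\det z)^{-1}$ generate a copy of $\Oc(G)$, and $\Oq$ is free of rank $\ell^{m^2+n^2}4^{mn}$ over it.

Put $\Ob=\Oq/\Oc(G)^+\Oq$, and let $J\subset\Ob$ be the ideal generated by the $x_{ij}$ with $i\neq j$. Ordered monomials of large weight vanish in $\Ob$, so $J$ is nilpotent. The quotient $\Ob/J$ is the group algebra of $(\ZZ/\ell)^N$, with the $x_{ii}$ as generators.

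\begin{prop}\label{prop:hopf}
$\Oq$ is a Hopf superalgebra, and all its bi-ideals are Hopf ideals.
\end{prop}

\begin{proof}
Let $C$ be a finite-dimensional subcoalgebra of $\Oq$, and let $\iota$ be its inclusion. The convolution algebra of even maps $C\to\Oq$ is a finite $\Oc(G)$-module. So $\iota$ is invertible as soon as each reduction $\iota_g:C\to(\Oq)_g$ is.

For $g=1$ this holds because $J$ is nilpotent and $\Ob/J$ is a Hopf algebra. In general, $\Delta$ induces an algebra map $\Ob\to(\Oq)_g\ot(\Oq)_{g^{-1}}$. It sends $\iota_1$ to the product of $\iota_g\ot1$ and $1\ot\iota_{g^{-1}}$. Hence $\iota_g$ is not a zero divisor, and it is invertible by finite-dimensionality. The inverses for the various $C$ define an antipode.

Since $\iota^{-1}$ is integral over $\Oc(G)$, it is a polynomial in $\iota$ with coefficients in $\Oc(G)$. The convolution powers of the identity preserve every bi-ideal, hence so does the antipode.
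\end{proof}

Group-like elements of a Hopf superalgebra are invertible, so $\Oq$ is the Hopf envelope of $M$. In other words, it is the coordinate superalgebra of Manin's quantum supergroup. It fits into the central exact sequence
\begin{equation}\label{eq:frob}
1\to\Oc(G)\to\Oq\xrightarrow{\pi}\Ob\to1.
\end{equation}

\subsection{The restricted quantum supergroup and its Hopf subalgebras}
Let $\uu=\Ob^{\,*}$. Its coradical $J^\perp$ is the group algebra of
$$\TT=\{t\in(\kk^\times)^N\mid t_i^\ell=1\text{ for all }i\},\qquad t(x_{ij})=\delta_{ij}t_i.$$
For a node $k$ put $\alpha_k(t)=t_kt_{k+1}^{-1}$, and let $K_k\in\TT$ have entries $q_k$ and $q_{k+1}^{-1}$ in places $k$ and $k+1$, and $1$ elsewhere. Then
\begin{equation}\label{eq:alpha}
\alpha_k(K_k)=q_kq_{k+1},\qquad\alpha_k(K_{k\pm1})\neq1.
\end{equation}
For $K\in\TT$, we say that $y\in\uu$ is \emph{$K$-primitive} if $y(ab)=y(a)\eps(b)+K(a)y(b)$ for all $a,b$. Such an element is determined by the matrix $(y(x_{ij}))$. Every skew-primitive element is the product of one of these with a group-like element.

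\begin{lemma}\label{lem:prim}
There are $K_k$-primitive elements $E_k$ and $F_k$ whose matrices are the matrix units at $(k,k+1)$ and $(k+1,k)$. The space of $K$-primitive elements is spanned by $K-1$, together with $E_k,F_k$ if $K=K_k$. For $t\in\TT$,
$$tE_kt^{-1}=\alpha_k(t)E_k,\qquad tF_kt^{-1}=\alpha_k(t)^{-1}F_k.$$
\end{lemma}

\begin{proof}
A $K$-primitive element $y$ vanishes on $J^2$. For $i<s<l$, relation \eqref{eq:cross} gives
$$[x_{is},x_{sl}]=\pm\nu x_{ss}x_{il},\qquad[x_{si},x_{ls}]=\pm\nu x_{li}x_{ss}.$$
Since $x_{ss}$ is invertible in $\Ob$, we get $x_{ij}\in J^2$ whenever $|i-j|\geq2$.

For $\xi=x_{k,k+1}$ or $x_{k+1,k}$, the defining relations give
\begin{equation}\label{eq:modJ}
x_{aa}\,\xi\equiv K_k(x_{aa})\,\xi\,x_{aa}\pmod{J^2}\qquad\text{for all }a.
\end{equation}
Applying $y$, we see that $y(\xi)\neq0$ forces $K=K_k$.

Conversely, send $x_{ij}$ to the upper triangular $2\times2$ matrix with diagonal entries $K_k(x_{ij})$, $\delta_{ij}$, and with corner entry $1$ if $x_{ij}=\xi$ and $0$ otherwise. This kills the products of two off-diagonal generators and the $x_{ij}$ with $|i-j|\geq2$. The remaining relations of $\Ob$ reduce to \eqref{eq:modJ} and to the relations of $\Ob/J$, and these are satisfied. So $E_k$ and $F_k$ exist.

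The $K_k$ are pairwise distinct. Hence, after subtracting multiples of $E_k$ and $F_k$ when $K=K_k$, the element $y$ vanishes on $J$. It then lies in $\kk\TT$ and is a multiple of $K-1$. The last assertion follows by comparing matrices.
\end{proof}

Let $\I$ be a shape. For $k\in I_0$ put $W_k=\kk(E_k+\lambda_kF_k)$. For $k\notin I_0$ let $W_k$ be spanned by $E_k$ if $k\in I_+$ and by $F_k$ if $k\in I_-$. The subspaces $W_k$ determine $\I$. Put
$$\Sigma_\I=\langle K_k\mid k\in I\rangle,\qquad\TT_\I=\{t\in\TT\mid t_k=t_{k+1}\text{ for all }k\in I_0\}.$$
The conditions on $I_0$ give $\Sigma_\I\subseteq\TT_\I$. Let $\hh_\I$ be the Hopf subalgebra of $\uu$ generated by $\Sigma_\I$ and the $W_k$. As $\TT_\I$ normalizes $\hh_\I$, the product $\uu_\I=\hh_\I\,\kk\TT_\I$ is also a Hopf subalgebra.

\begin{prop}\label{prop:sub}
Let $\kf$ be a Hopf subalgebra of $\uu$, and let $\Sigma$ be its group of group-like elements. There is a unique shape $\I$ with $\kf\cap\langle E_k,F_k\rangle=W_k$ for all $k$. Moreover $\Sigma_\I\subseteq\Sigma\subseteq\TT_\I$ and $\kf=\hh_\I\,\kk\Sigma$. In particular $\hh_\I\subseteq\kf\subseteq\uu_\I$.
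\end{prop}

\begin{proof}
If $\kf$ contains $aE_k+bF_k+c(K_k-1)$ with $(a,b)\neq0$, then $K_k\in\Sigma$, and so $aE_k+bF_k\in\kf$. By Theorem \ref{thm:angiono} and Lemma \ref{lem:prim}, $\kf$ is generated by $\Sigma$ and the spaces $\kf\cap\langle E_k,F_k\rangle$.

Suppose that one of these spaces is a line $\kk(E_k+\lambda F_k)$ with $\lambda\neq0$. It is stable under conjugation by $\Sigma$, so $\alpha_k^2=1$ on $\Sigma$. As $\ell$ is odd, $\alpha_k=1$ on $\Sigma$. By \eqref{eq:alpha}, the node $k$ is odd and $K_{k\pm1}\notin\Sigma$. Hence $\kf\cap\langle E_{k\pm1},F_{k\pm1}\rangle=0$. All the assertions follow.
\end{proof}

We call $\I$ the \emph{shape of $\kf$}. For a block $B$ define a character of $\TT$ by $\beta_B(t)=\prod_{a\in B}t_a^{(-1)^{p_a}}$.

\begin{lemma}\label{lem:cosets}
\begin{enumerate}
\item[$(a)$] The $\beta_B$, for $B$ ordinary, identify $\TT_\I/\Sigma_\I$ with a product of cyclic groups of order $\ell$, one for each ordinary block.
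\item[$(b)$] $\uu_\I=\bigoplus_{t\in\TT_\I/\Sigma_\I}\hh_\I t$.
\item[$(c)$] Each character $\chi$ of $\TT_\I/\Sigma_\I$ defines a central group-like element $\bar\chi$ of $\uu_\I^*$ by $\bar\chi(yt)=\eps(y)\chi(t)$, for $y\in\hh_\I$. A group-like element of $\uu_\I^*$ is determined by its restriction to $\TT_\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ On an ordinary block $B$, the $K_k$ lie in $\ker\beta_B$ and generate a group of order $\ell^{|B|-1}$. On a queer block, $K_k=(q_k,q_k)$ generates the corresponding factor of $\TT_\I$.

$(b)$ The filtration of $\hh_\I$ by the number of factors from the $W_k$ is a coalgebra filtration. So the coradical of $\hh_\I$ is $\kk\Sigma_\I$. The subcoalgebras $\hh_\I t$ then have disjoint sets of group-like elements, and their sum is direct.

$(c)$ By $(b)$, $\bar\chi$ is well defined and multiplicative. For $f\in\uu_\I^*$, both $\bar\chi f$ and $f\bar\chi$ agree with $\chi(t)f$ on $\hh_\I t$. Finally, an even algebra map $\uu_\I\to\kk$ vanishes on every $W_k$. For odd $k$ this holds by parity, and for even $k$ because $\alpha_k(K_k)\neq1$.
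\end{proof}

\subsection{The quantum Berezinian}
Quantum Berezinians are constructed in \cite{LS,Ph} by means of Koszul complexes. We need one at a root of unity and for an arbitrary ordering, together with its $\ell$-th power. We obtain it from \eqref{eq:frob}.

\begin{lemma}\label{lem:ber}
There is a central group-like element $D\in\Oq$ with $D^\ell=\Ber\in\Oc(G)$, which reduces to $\prod_ax_{aa}^{(-1)^{p_a}}$ modulo the off-diagonal entries.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cosets} to the shape in which $I_+$ and $I_-$ contain all the nodes. Here $\uu_\I=\uu$ by Proposition \ref{prop:sub}, and there is a single block. We obtain a central group-like element $\bar\beta\in\Ob$ of order $\ell$. Put
$$\Lc=\{a\in\Oq\mid\rho(a)=a\ot\bar\beta\}.$$
This is the space of coinvariants of the Hopf module $\Oq$ with coaction $(1\ot\bar\beta^{-1})\rho$. By Lemma \ref{lem:descent}, $\Lc\ot_{\Oc(G)}\Oq\simeq\Oq$. Thus $\Lc$ is projective of rank one over the factorial ring $\Oc(G)$. So it has a homogeneous free generator $D$, and $D$ is a unit of $\Oq$. We normalize it by $\eps(D)=1$. Then $D$ is even, $\pi(D)=\bar\beta$, and $D^\ell\in\Oc(G)$.

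\emph{$D$ is central.} Let $x=(x_{ij})$. Since $\bar\beta$ is central, the matrices $DxD^{-1}$ and $x$ transform in the same way under $\rho$, namely by right multiplication by $\pi(x)$. Hence $DxD^{-1}=cx$, where $c$ is a matrix with entries in $\Oc(G)$ and $c(1)=1$. As $D^\ell$ is central, $c^\ell=1$. Since $G$ is connected, the eigenvalues of $c(g)$ are constant, and so $c=1$.

\emph{$D$ is group-like.} The coactions commute, so $\rho'(\Lc)\subseteq\Ob\ot\Lc$. Each fibre $\Lc/\mm_g\Lc$ is therefore a one-dimensional left $\Ob$-comodule. The corresponding group-like element depends regularly on $g$ and lies in a finite set. Hence it equals its value $\bar\beta$ at $g=1$, and $\rho'(a)=\bar\beta\ot a$ for all $a\in\Lc$.

By coassociativity $\Delta D\in\Oq\ot\Lc$. The identity $(\rho\ot\id)\Delta=(\id\ot\rho')\Delta$ then gives $\Delta D\in\Lc\ot\Lc$. So $\Delta D=f\cdot(D\ot D)$, where $f$ is a unit of $\Oc(G\times G)$ with $f(g,1)=f(1,g)=1$. The units of $\Oc(G\times G)$ are scalar multiples of characters, whence $f=1$.

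Consequently $D^\ell=\det_0^a\det_1^b$ for some integers $a,b$, where $\det_0,\det_1$ are the determinants of the two factors of $G$. Modulo the off-diagonal entries, $D$ is then $\prod_{p_i=0}x_{ii}^a\prod_{p_i=1}x_{ii}^b$. Comparing with $\bar\beta$ gives $a\equiv1$ and $b\equiv-1$ modulo $\ell$; if a factor of $G$ is trivial, we choose its exponent accordingly. Multiplying $D$ by a character of $G$, we achieve $a=1$ and $b=-1$.
\end{proof}

\section{Quantum subgroups of $GL_q(m|n)$}\label{sec:sub}

Let $A$ be a quotient of $\Oq$ and let $Z$ be the image of $\Oc(G)$ in $A$. Then $H=A/Z^+A$ is a quotient of $\Ob$, and $H^*$ is the Hopf subalgebra of $\uu$ formed by the functionals which factor through $A$. We call $H^*$ the \emph{finite part} of $A$, and its shape the \emph{shape of $A$}.

\subsection{Construction of the quotients}
Fix a subgroup datum $\D=(\I,\Ga)$. We build $A_\D$ in three steps.

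\subsubsection{First step}
Let $\Pc_\I$ be the quotient of $\Oq$ by the entries $x_{ij}$ at forbidden positions.

\begin{lemma}\label{lem:pattern}
$\Pc_\I$ is a Hopf superalgebra, free of rank $\ell^e2^o$ over $\Oc(L_\I)$. It is a tensor product $\bigotimes_B\Pc_B$ over the blocks, where $\Pc_B$ is a quotient of the coordinate superalgebra attached to the sequence $(p_a)_{a\in B}$.
\end{lemma}

\begin{proof}
If $(i,j)$ is forbidden, then for each $s$ one of $(i,s)$ and $(s,j)$ is forbidden. So the forbidden entries generate a bi-ideal, which is a Hopf ideal by Proposition \ref{prop:hopf}.

If a letter on the left-hand side of \eqref{eq:cross} is forbidden, so is a letter on the right-hand side. Thus straightening preserves the property of containing a forbidden letter. It follows that the ordered monomials in the allowed entries form a basis of the corresponding quotient of $M$. This gives the freeness.

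Finally, a defining relation which survives in $\Pc_\I$ either involves a single block, or says that two entries of different blocks supercommute.
\end{proof}

By Lemma \ref{lem:ber}, each factor $\Pc_B$ contains a central group-like element $D_B$ with $D_B^\ell=\Ber z_B$.

\subsubsection{Second step}
For $k\in I_0$, the element $\eta_k=z_{k+1,k+1}z_{kk}^{-1}$ of $\Pc_\I$ is central and group-like. Let $\Oc_\I$ be the quotient of $\Pc_\I$ by the \emph{queer relations}
\begin{equation}\label{eq:queer}
\eta_k^2=1,\qquad x_{k+1,k+1}=\eta_kx_{kk},\qquad x_{k+1,k}=\lambda_k\eta_kx_{k,k+1}\qquad(k\in I_0).
\end{equation}

\begin{prop}\label{prop:OI}
$\Oc_\I$ is a Hopf superalgebra of shape $\I$, with finite part $\uu_\I$. The elements $z_{ij}$ and $D_B$ define an embedding $\Oc(\Lt_\I)\to\Oc_\I$, which is part of a central exact sequence
$$1\to\Oc(\Lt_\I)\to\Oc_\I\to\hh_\I^*\to1.$$
The Hopf subalgebra $\hh_\I$ has shape $\I$ and dimension $\ell^{e-r}2^{o-|I_0|}$.
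\end{prop}

\begin{proof}
Let $B=\{k,k+1\}$ be a queer block, and write $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for its matrix of generators. We drop the index $k$ from $\lambda_k$ and $\eta_k$. Modulo \eqref{eq:queer} we have
$$\Delta d=\eta a\ot\eta a+\lambda\eta b\ot b=\Delta(\eta a),\qquad\Delta c=\lambda\eta b\ot a+\eta a\ot\lambda\eta b=\Delta(\lambda\eta b).$$
So the queer relations generate a bi-ideal, hence a Hopf ideal.

Since $q_{k+1}=q_k^{-1}$, substituting \eqref{eq:queer} in the relations of $\Pc_B$ leaves only $ab=q_kba$ and $b^2=0$. Thus $\Pc_B$ is replaced by
$$Q=\kk\langle a^{\pm1},b\rangle/(ab-q_kba,\,b^2)\ot\kk[\eta]/(\eta^2-1),$$
which is free of rank $2\ell$ over $\kk[a^{\pm\ell},\eta]$. The even part of $Q$ maps isomorphically onto $Q/(b)$. By Lemma \ref{lem:ber}, $D_B=(ad^{-1})^{\pm1}=\eta$ in $Q$.

Let $L'\subseteq L_\I$ be the subgroup defined by $\eta_k^2=1$ for all $k\in I_0$. We have shown that $\Oc_\I$ is free over $\Oc(L')$, of rank $\ell^{e-|I_0|}2^{o-|I_0|}$.

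We now compute the finite part. In $\Ob$ we have $z_{ii}=1$, so $\eta_k$ becomes $1$. An element $t\in\TT$ factors through $\Oc_\I$ if and only if $t\in\TT_\I$. An element $y\in\langle E_k,F_k\rangle$ kills the forbidden entries and the relations \eqref{eq:queer} if and only if $y\in W_k$. If such a $y$ is non-zero, then $K_k\in\TT_\I$, so $y$ kills the whole defining ideal. By Proposition \ref{prop:sub}, the finite part is $\uu_\I$ and has shape $\I$. Since $W_k\subseteq\hh_\I\subseteq\uu_\I$, the shape of $\hh_\I$ is $\I$ as well.

For $B$ ordinary, the image of $D_B$ in $\uu_\I^*$ is $\bar\beta_B$, by Lemmas \ref{lem:cosets} and \ref{lem:ber}. The monomials $\prod_{B\text{ ordinary}}D_B^{s_B}$ with $0\leq s_B<\ell$ are therefore group-like elements with distinct images in $\uu_\I^*$. Applying $\rho$, we see that they are linearly independent over $\Oc(L')$. So they span a central Hopf subalgebra isomorphic to
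$$\Oc(L')[c_B\mid B\text{ ordinary}]/(c_B^\ell-\Ber z_B)=\Oc(\Lt_\I).$$
For the last equality, note that on a queer block the equations of $\Lt_\I$ amount to $c_B=\eta_k$ and $\eta_k^2=1$, because $\ell$ is odd.

The quotient of $\Oc_\I$ by the augmentation ideal of this subalgebra is $\uu_\I^*/(\bar\beta_B-1\mid B\text{ ordinary})$. By Lemma \ref{lem:cosets} this is $\hh_\I^*$. As there are $r-|I_0|$ ordinary blocks, its dimension is $\ell^{e-r}2^{o-|I_0|}$.
\end{proof}

The quotient $Q/(\eta-1)$ is a quantization of the queer supergroup $Q(1)$, which explains our terminology.

\subsubsection{Third step}
Let $\mathfrak a\subseteq\Oc(\Lt_\I)$ be the ideal of $\Ga$, and define $A_\D=\Oc_\I/\mathfrak a\Oc_\I$.

\begin{theorem}\label{thm:constr}
$A_\D$ is a quotient of $\Oq$ of shape $\I$, and there is a commutative diagram whose rows are central exact sequences
$$\xymatrix{
1\ar[r]&\Oc(G)\ar[r]\ar[d]&\Oq\ar[r]\ar@{->>}[d]&\uu^*\ar[r]\ar@{->>}[d]&1\\
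1\ar[r]&\Oc(\Lt_\I)\ar[r]\ar@{->>}[d]&\Oc_\I\ar[r]\ar@{->>}[d]&\hh_\I^*\ar[r]\ar@{=}[d]&1\\
1\ar[r]&\Oc(\Ga)\ar[r]&A_\D\ar[r]&\hh_\I^*\ar[r]&1.}$$
Distinct subgroup data give distinct quotients.
\end{theorem}

\begin{proof}
The diagram comes from Proposition \ref{prop:OI} and Corollary \ref{cor:pushout}. The finite part of $A_\D$ lies between $\hh_\I$ and $\uu_\I$, so it has shape $\I$. Thus the quotient $A_\D$ determines $\I$. It then determines $\Ga$, by Corollary \ref{cor:pushout}.
\end{proof}

\subsection{Characterization of the quotients}
Let $A$ be any quotient of $\Oq$. Let $Z=\Oc(P)$ be the image of $\Oc(G)$, let $H=A/Z^+A$, and let $\I$ be the shape of $A$. We keep the notation $x_{ij}$ for the images of the generators in $A$, and use a bar for images in $H$.

By Proposition \ref{prop:sub}, $H^*\subseteq\uu_\I$. By Proposition \ref{prop:OI}, this means that the forbidden entries vanish in $H$, and that \eqref{eq:queer} holds in $H$ with $\eta_k=1$. We now lift these relations to $A$.

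\begin{lemma}\label{lem:liftA}
The forbidden entries vanish in $A$.
\end{lemma}

\begin{proof}
Let $k\notin I_+\cup I_0$. Then $\bar x_{ij}=0$ for $i\leq k<j$, that is, $V_{>k}$ is an $H$-subcomodule of $V$. By Lemma \ref{lem:flags} it is the only left stable subspace of its dimension. By Lemma \ref{lem:rigid} it is an $A$-subcomodule, so $x_{ij}=0$ for $i\leq k<j$. For $k\notin I_-\cup I_0$, argue in the same way with the right stable subspace $V_{\leq k}$.
\end{proof}

\begin{lemma}\label{lem:liftB}
The queer relations hold in $A$.
\end{lemma}

\begin{proof}
Let $k\in I_0$, put $\lambda=\lambda_k$, and let $y=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the submatrix of $(x_{ij})$ on the block $\{k,k+1\}$. By Lemma \ref{lem:liftA}, $y$ is a multiplicative matrix, with inverse $\mathcal S(y)$. The element $a$ is invertible, since $a^\ell=z_{kk}$ is. In $H$ we have $\bar d=\bar a$ and $\bar c=\lambda\bar b$. Also $\bar b\neq0$, because $E_k+\lambda F_k\in H^*$ takes the value $1$ on it.

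We compute
$$\rho(d)=d\ot\bar a+\lambda^{-1}c\ot\bar c,\qquad\rho(\lambda^{-1}c)=d\ot\bar b+\lambda^{-1}c\ot\bar d.$$
So the row $(d,\lambda^{-1}c)$ transforms under $\rho$ as the rows of $y$ do, by right multiplication by $\bar y$. Hence the entries of $(d,\lambda^{-1}c)\,y^{-1}$ are coinvariant and lie in $Z$. The second entry is odd, so it is zero. Thus there is $\zeta\in Z$ with
$$d=\zeta a,\qquad c=\lambda\zeta b.$$

Similarly,
$$\rho'(d)=\bar a\ot d+\bar b\ot\lambda b,\qquad\rho'(\lambda b)=\bar c\ot d+\bar d\ot\lambda b.$$
So the column $(d,\lambda b)^{t}$ transforms under $\rho'$ as the columns of $y$ do. The same argument gives $\zeta'\in Z$ with $d=\zeta'a$ and $\lambda b=\zeta'c$. Since $a$ is invertible, $\zeta'=\zeta$. Therefore $(\zeta^2-1)b=0$.

For $g\in P$, the image of $b$ in $A_g$ is not zero. Otherwise $0=\rho(b)=a\ot\bar b$ in $A_g\ot H$, which is impossible because $A_g\neq0$ and $a$ is invertible. So $\zeta(g)^2=1$ for all $g\in P$, that is, $\zeta^2=1$. As $\ell$ is odd, $\eta_k=d^\ell a^{-\ell}=\zeta$. This proves \eqref{eq:queer}.
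\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part $(a)$ and the injectivity in $(b)$ are given by Proposition \ref{prop:OI} and Theorem \ref{thm:constr}. Let $A$ be a quotient of shape $\I$. By Lemmas \ref{lem:liftA} and \ref{lem:liftB}, it is a quotient of $\Oc_\I$. By Proposition \ref{prop:sub} we have $\hh_\I\subseteq H^*$, so the map $\Oc_\I\to\hh_\I^*$ factors through $A$. Corollary \ref{cor:pushout}, applied to the sequence of Proposition \ref{prop:OI}, gives $A=A_{(\I,\Ga)}$ for a closed subgroup $\Ga$ of $\Lt_\I$.
\end{proof}

\subsection{Inclusions between quantum subgroups}
Let $\D=(\I,\Ga)$ and $\D'=(\I',\Ga')$ be subgroup data. We write $\I'\leq\I$ if $W'_k\subseteq W_k$ for all nodes $k$. In that case every position allowed for $\I'$ is allowed for $\I$, and every block $B$ of $\I$ is a union of blocks $B'$ of $\I'$. Define
$$\varphi:\Lt_{\I'}\to L_\I\times\prod_B\kk^\times,\qquad\varphi(g,(c_{B'}))=\Big(g,\Big(\prod_{B'\subseteq B}c_{B'}\Big)_B\Big).$$

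\begin{theorem}
The map $\Oq\to A_{\D'}$ factors through $A_\D$ if and only if $\I'\leq\I$ and $\varphi(\Ga')\subseteq\Ga$.
\end{theorem}

\begin{proof}
If the map factors, the finite part of $A_{\D'}$ is contained in that of $A_\D$, so $\I'\leq\I$. Assume from now on that $\I'\leq\I$. Then $\Pc_{\I'}$ is a quotient of $\Pc_\I$.

We claim that $D_B$ maps to $\prod_{B'\subseteq B}D_{B'}$ in $\Pc_{\I'}$. The ratio $u$ of these two elements is group-like, satisfies $u^\ell=1$, and is trivial on $\TT$. Now $\Pc_{\I'}$ is the algebra of Proposition \ref{prop:OI} for the shape $(I'_+\cup I'_0,I'_-\cup I'_0,\emptyset,\emptyset)$. By Lemma \ref{lem:cosets}$(c)$, $u$ is trivial on its finite part. So $u\in\Oc(L_{\I'})$ by Lemma \ref{lem:descent}. The group $L_{\I'}$ is connected, being open in a linear space of matrices. Hence $u=1$, as claimed.

The kernel of $\Pc_\I\to A_\D$ is generated by the queer relations of $\I$ and by the equations of $\Ga$ in $L_\I\times\prod_B\kk^\times$, evaluated at $(z,(D_B))$. Since $\Oc(\Ga')$ embeds in $A_{\D'}$, these equations hold in $A_{\D'}$ if and only if $\varphi(\Ga')\subseteq\Ga$.

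It remains to see that they imply the queer relations. Let $k\in I_0$ and $B=\{k,k+1\}$. If $k\in I'_0$, then $\lambda'_k=\lambda_k$ and the relations hold by definition. Otherwise $W'_k=0$. Then $x_{k,k+1}=x_{k+1,k}=0$ and $D_B=(x_{kk}x_{k+1,k+1}^{-1})^{\pm1}$ in $A_{\D'}$. The equation $D_B^2=1$ of $\Ga$ now gives $\eta_k=D_B$, and \eqref{eq:queer} follows.
\end{proof}

\subsection{Properties of the quotients}

\begin{prop}\label{prop:props}
Let $\D=(\I,\Ga)$ be a subgroup datum.
\begin{enumerate}
\item[$(a)$] $A_\D$ is finite-dimensional if and only if $\Ga$ is finite. In this case $\dim A_\D=|\Ga|\,\ell^{e-r}2^{o-|I_0|}$, and $A_\D$ is semisimple if and only if $I=\emptyset$.
\item[$(b)$] If $V$ is a simple $A_\D$-comodule, then either $I_+$ and $I_-$ contain all the nodes, or $m=n=1$ and $I_0=\{1\}$.
\item[$(c)$] $A_\D$ is purely even if and only if $I$ contains no odd node. There is a purely even quotient of $\Oq$ in which $\Oc(G)$ embeds if and only if the indices of each parity form an interval.
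\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ By Lemma \ref{lem:descent}, $A_\D$ is projective over $\Oc(\Ga)$. Its rank is constant, equal to $\dim\hh_\I$, since it is obtained by base change from a Galois extension for $\hh_\I^*$. If $I=\emptyset$, then $A_\D=\Oc(\Ga)$. If $I\neq\emptyset$, then $\hh_\I$ is larger than its coradical, so the quotient $\hh_\I^*$ of $A_\D$ is not semisimple.

$(b)$ Neither $V_{>k}$ nor $V_{\leq k}$ is a subcomodule, so every node $k$ lies in $(I_+\cap I_-)\cup I_0$. A node of $I_0$ has no neighbour in $I$, so $I_0\neq\emptyset$ forces $N=2$.

$(c)$ If $I$ contains an odd node, then $\hh_\I$ has non-zero odd elements. Otherwise all odd entries are forbidden. If $\Oc(G)$ embeds in $A_\D$, then $L_\I=G$. In the absence of odd nodes in $I$, this forces the indices of each parity to form an interval. Conversely, in that case take $I_+=I_-$ to be the set of even nodes, $I_0=\emptyset$ and $\Ga=\Lt_\I$.
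\end{proof}

Bosonization turns the finite quantum subgroups into ordinary Hopf algebras. The following is the super counterpart of the examples in \cite{G}.

\begin{theorem}
Let $\D=(\I,\Ga)$ be a subgroup datum with $\Ga$ finite and $I_+\cap I_-\neq\emptyset$. Assume that $\Ga$ contains an element $\gamma=(g,(c_B))$ with $g$ not diagonal. Then $\widehat{A_\D}$ is a non-semisimple Hopf algebra of dimension $2|\Ga|\,\ell^{e-r}2^{o-|I_0|}$, and neither it nor its dual is pointed.
\end{theorem}

\begin{proof}
The dimension and the non-semisimplicity follow from Proposition \ref{prop:props}$(a)$.

If $\widehat{A_\D}$ were pointed, $V$ would have a full flag of subcomodules. For $k\in I_+\cap I_-$, the elements $E_k$ and $F_k$ would preserve this flag. Up to sign, they act on $V$ as the matrix units at $(k,k+1)$ and $(k+1,k)$. These are nilpotent while their product is not, a contradiction.

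For the dual, let $\chi:\Oq\to\kk$ be an algebra map, not assumed to be even. It kills the odd entries, since their squares are zero. By \eqref{eq:qc}, the matrix $(\chi(x_{ij}))$ has at most one non-zero entry in each row and column. Since $\chi(\det z)\neq0$, it is a monomial matrix. By \eqref{eq:cross}, the underlying permutation has no inversions. So the matrix is diagonal, and so is $\chi(z)$.

It follows that the non-zero algebra $(A_\D)_\gamma$ has no one-dimensional modules. The same is true of $(A_\D)_\gamma\#\kk[\ZZ/2]$, which is a quotient algebra of $\widehat{A_\D}$. Hence $\widehat{A_\D}$ has a simple module of dimension greater than one, and its dual is not pointed.
\end{proof}

Our arguments depend on the central sequence \eqref{eq:frob}. They do not cover roots of unity of even order, or parameters which are not roots of unity.

\end{document}
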